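\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Maximal Bochner-Riesz means]{Sharp endpoint bounds for maximal Bochner-Riesz means for the Hermite operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B25; Secondary: 42B15, 42C10.}
\keywords{Maximal Bochner-Riesz means, Hermite operator, endpoint bounds, Mehler's formula, caustics.}

\begin{abstract}
For $n\ge2$ and $1<p<6/5$, we show that the maximal Bochner-Riesz operator of order $\delta$ for $H=-\Delta+|x|^2$ is bounded on $L^p(\R^n)$ if and only if $\delta\ge n(1/p-1/2)-1/3$. The same condition with $p=1$ characterizes weak type $(1,1)$, so the index $(3n-2)/6$ found by Thangavelu in 1989 is optimal and is attained. We also show that the Hermite analogue of Tao's maximal Bochner-Riesz conjecture fails in every dimension $n\geq 2$.
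\end{abstract}

\maketitle

\section{Introduction}

The Bochner-Riesz means on $\R^n$ are the operators $S_R^\delta=(1+R^{-2}\Delta)_+^\delta$, where $\delta\ge0$ and $R>0$. For $1\le p\le2$ put
\[
\kappa(p)=\frac1p-\frac12,\qquad \delta(p)=n\kappa(p)-\frac12 .
\]
The index $\delta(p)$ governs the norm convergence of these means. Their pointwise behaviour is governed by the maximal operator $S_*^\delta f=\sup_{R>0}|S^\delta_Rf|$. Stein \cite{St1} proved that $S_*^\delta$ is bounded on $L^p$, $1<p\le2$, when
\begin{equation}\label{stein}
\delta>(n-1)\kappa(p).
\end{equation}
For $p=1$ the same condition gives weak type. Tao \cite{Ta} found that $\delta>\delta(p)$ is not enough when $1<p<2$, and conjectured that the correct condition is
\begin{equation}\label{tao}
\delta>\max\Big\{0,\ \frac{2n-1}{2p}-\frac n2\Big\}.
\end{equation}
Guo and Wang \cite{GuW} recently proved this for $n=2$ and $p\le4/3$. See \cite{GaW,LW} for other progress.

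Now let $H=-\Delta+|x|^2$ be the Hermite operator on $\R^n$, $n\ge2$, and let $P_k$ be the projection onto the eigenspace with eigenvalue $2k+n$. Set
\[
S_R^\delta(H)f=\sum_{k\ge0}\Big(1-\frac{2k+n}{R^2}\Big)_+^\delta P_kf,
\qquad S_*^\delta(H)f=\sup_{R>0}|S_R^\delta(H)f| .
\]
The operators $S_R^\delta(H)$ are uniformly bounded on $L^p$ when $\delta>\delta(p)$ and $1\le p\le2n/(n+2)$, by work of Thangavelu \cite{Th1} and Karadzhov \cite{Ka}. In the same range of $p$, Chen, Li, Ward and Yan \cite{CLWY} proved a uniform weak-type bound at $\delta=\delta(p)$, which gives convergence in measure. Lee and Ryu \cite{LR} showed that for some $p$ closer to $2$ the Euclidean index is no longer sufficient.

Much less is known about $S_*^\delta(H)$. Chen, Lee, Sikora and Yan \cite{CLSY} obtained sharp bounds for $p\ge2n/(n-2)$. Chen, Duong, He, Lee and Yan \cite{CDHLY} obtained sharp weighted $L^2$ bounds, and with them the index for almost everywhere convergence when $p\ge2$. For $p<2$ the basic result is still that of Thangavelu \cite{Th1}, \cite[Chapter 3]{Th2}: if $\delta>(3n-2)/6$, then
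\begin{equation}\label{pointwise}
S_*^\delta(H)f(x)\le C\big(Mf(x)+Mf(-x)\big),
\end{equation}
where $M$ is the Hardy-Littlewood maximal operator. His index exceeds $\delta(1)=(n-1)/2$ by $1/6$. To our knowledge, the critical index for $S_*^\delta(H)$ has not been determined for any $p<2$.

The goal of this paper is to determine it for $1\le p\le6/5$ in all dimensions. The answer is
\[
\delta_*(p):=\delta(p)+\frac16=n\Big(\frac1p-\frac12\Big)-\frac13 .
\]

\begin{theorem}\label{main}
Let $n\ge2$ and $\delta\ge0$.
\begin{itemize}
\item[(a)] $S_*^\delta(H)$ is of weak type $(1,1)$ if and only if $\delta\ge\delta_*(1)=(3n-2)/6$. For these $\delta$ the estimate \eqref{pointwise} holds.
\item[(b)] For $1<p<6/5$, $S_*^\delta(H)$ is bounded on $L^p(\R^n)$ if and only if $\delta\ge\delta_*(p)$.
\item[(c)] For $6/5\le p<2$, $S_*^\delta(H)$ is bounded on $L^p(\R^n)$ if $\delta>(n-1)\kappa(p)$. At $p=6/5$ this threshold equals $\delta_*(p)$.
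\end{itemize}
\end{theorem}

The necessity statements are contained in our second result.

\begin{theorem}\label{nec}
Let $n\ge2$, $\delta\ge0$ and $1\le p\le2$. If $S_*^\delta(H)$ is of weak type $(p,p)$, then
\[
\delta\ge\max\Big\{n\kappa(p)-\frac13,\ \ \frac{2n}3\kappa(p)-\frac16\Big\}.
\]
\end{theorem}

For $n\ge3$ the range $p\le6/5$ lies inside that of \cite{CLWY}, so there the supremum over $R$ costs exactly $1/6$. Note that (b) is a strong-type estimate at the critical index. Since $\delta_*(p)>(n-1)\kappa(p)$ precisely when $p<6/5$, Stein's theorem \eqref{stein} carries over to $H$, for a given $p<2$, if and only if $p\ge6/5$. Condition \eqref{tao} fails for $H$ at both ends of its range. It is too weak near $p=1$. Moreover, boundedness for every $\delta>0$ requires $p\ge4n/(2n+1)$, which is larger than Tao's exponent $(2n-1)/n$.

These results fall short of a full solution: we do not find the critical index for $6/5<p<2$. Also, Theorem~\ref{nec} concerns maximal inequalities on the whole of $\R^n$. Its examples are large where $|x|\sim R$, and they do not yield divergence on a set of positive measure.

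Let us describe the proof of Theorem~\ref{main}. As in \cite{Th1,LR}, we express $S_R^\delta(H)$ through the Schr\"odinger group of $H$ and use Mehler's formula. The kernel is unusually large near the caustic $|x-y|+|x+y|=2R$. For fixed $R$ this is a thin set. But every pair $(x,y)$ lies on the caustic for some $R$, and this is the source of the extra $1/6$. Interpolating the resulting $L^1$ bound with the $L^2$ bound gives only $\delta>(n-2/3)\kappa(p)$, which is not sharp for any $p>1$.

The main step is an $L^p\to L^2$ estimate for the caustic part of the maximal operator (Proposition~\ref{key}). It takes the place of the spectral projection estimate used in \cite{Ka,CLWY}. We prove it by a $T^*T$ argument in the manner of Stein and Tomas \cite{St2}, using a Whitney decomposition as in \cite{TVV}, here in the two time variables. There are two ingredients. First, if two sources $y,y'$ reach their caustics at $x$ at different times, then for most $x$ they do so for different values of $R$ (Lemma~\ref{sublevel}). Second, a wave spends little time near its caustic (Lemma~\ref{time}). The second estimate deteriorates for waves that start slowly, and the first improves enough to compensate.

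Section 2 contains these lemmas and the basic reductions. We prove Theorem~\ref{main} in Section 3 and Theorem~\ref{nec} in Section 4. Section 5 treats the twisted Laplacian.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions and of the scale parameters, and $A\sim B$ if $A\lesssim B\lesssim A$. Fix a real even $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$, and a real $\psi\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$. The letters $\La$ and $\tau$ denote powers of $2$ with $\La^{-1}\le\tau\le1$, and $f_\La=\psi(H/\La)f$.

We use van der Corput's lemma \cite[Chapter VIII]{St2} in the following form. If $|\Phi^{(k)}|\ge s$ on an interval $I$, and $\Phi'$ is monotone in case $k=1$, then $|\int_Ie^{i\Phi}w|\lesssim s^{-1/k}(\|w\|_\infty+\operatorname{Var}w)$.

If $F$ ranges over a bounded subset of $C_c^\infty(\R)$, then
\begin{equation}\label{smooth}
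|F(H/\La)(x,y)|\lesssim\La^{n/2}(1+\La^{1/2}|x-y|)^{-n-1}.
\end{equation}
To see this, write $F(H/\La)=\int G(r)e^{-(1-ir)H/\La}dr$ with $G$ a Schwartz function, and use the Gaussian bound in complex time, $|e^{-zH}(x,y)|\lesssim(\operatorname{Re}z)^{-n/2}e^{-c|x-y|^2\operatorname{Re}(1/z)}$; see \cite[Chapter 7]{Ou}.

Let $U(t)=e^{-itH/2}$. Then $U(-t)f=\overline{U(t)\bar f}$ and $U(\pi)f(x)=e^{-i\pi n/2}f(-x)$. Put $I_\tau=[\tau/4,\tau]$ for $\tau<1$ and $I_1=[1/4,\pi-1/4]$. Let $\mathcal W_\tau$ be the set of smooth $w$ supported in $I_\tau$ with $|w^{(k)}|\le\tau^{-k}$ for $0\le k\le n+1$. Define
\[
\M_{\La,\tau}f(x)=\sup_{w\in\mathcal W_\tau}\ \sup_{1\le\lambda\le2}\ \frac1\tau\Big|\int w(t)e^{i\La\lambda t/2}U(t)f(x)\,dt\Big| .
\]
By Minkowski's inequality, $\M_{\La,\tau}$ is bounded on $L^2$ uniformly in $\La$ and $\tau$.

\begin{lemma}\label{reduce}
If $\delta>0$ and $f\in L^p$ is real-valued, then
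\[
S_*^\delta(H)f(x)\lesssim\sum_\pm\Big(Mf(\pm x)+\sup_\La\sum_{\tau}(\La\tau)^{-\delta}\M_{\La,\tau}f_\La(\pm x)\Big).
\]
\end{lemma}

\begin{proof}
The means vanish for $R\le1$, so let $R^2=\La\lambda$ with $1\le\lambda\le2$. By \eqref{smooth}, $|S_R^\delta(H)(f-f_\La)|\lesssim Mf$. Write $s_+^\delta=\int v(t)e^{its/2}dt$, where the distribution $v$ is homogeneous of degree $-1-\delta$ and smooth away from $0$. Then
\[
S_R^\delta(H)f_\La=R^{-2\delta}\int v(t)e^{iR^2t/2}U(t)f_\La\,dt .
\]
Insert the partition of unity formed by the translates, by $j\pi$ with $j\in\Z$, of the functions
\[
\chi(\La t),\qquad\chi(t/\tau)-\chi(2t/\tau)\quad(2/\La\le\tau\le1),\qquad
\big(1-\chi(t)-\chi(t-\pi)\big)1_{(0,\pi)}(t).
\]
A piece of the first kind gives $(1+|j|)^{-1-\delta}F(H/\La)f((-1)^jx)$, with $F$ in a bounded subset of $C_c^\infty$. For $j=0$ this follows from the homogeneity of $v$. These pieces are controlled by \eqref{smooth}. Each remaining piece is supported in $j\pi\pm I_\tau$ for some $\tau$. After translation and reflection, its product with $v$ is $O((1+|j|)^{-1-\delta}\tau^{-1-\delta})$ times an element of $\mathcal W_\tau$. The symmetries of $U$ finish the proof.
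\end{proof}

For the rest of this section we work in rescaled variables, replacing $x$ by $\La^{1/2}x$. Put
\[
a=|x-y|,\qquad b=|x+y|.
\]
By Mehler's formula \cite{Th2}, for $0<t<\pi$ the rescaled operator $U(t)$ has kernel
\[
K_t(x,y)=\Big(\frac{\La}{2\pi i\sin t}\Big)^{n/2}e^{i\La\phi(t,x,y)},\qquad
\phi=\frac{(|x|^2+|y|^2)\cos t-2x\cdot y}{2\sin t}.
\]
Thus $\M_{\La,\tau}$ becomes $\tau^{-1}\sup_{w,\lambda}|\int k_{w,\lambda}(x,y)f(y)dy|$, where
\[
k_{w,\lambda}(x,y)=\int w(t)e^{i\La\lambda t/2}K_t(x,y)\,dt .
\]
The phase of this integral has $t$-derivative $\La(\lambda-\E)/2$, where
\begin{equation}\label{energy}
\E(t,x,y)=\frac{a^2}{4\sin^2(t/2)}+\frac{b^2}{4\cos^2(t/2)}=|y|^2+|\eta|^2,\qquad
\eta=\frac{x-y\cos t}{\sin t}.
\end{equation}
Here $\eta$ is the initial velocity, and $\E$ the energy, of the classical path that goes from $y$ to $x$ in time $t$. Since $\eta_t=y-\eta\cot t$,
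\begin{equation}\label{Et}
\E_t=-\frac{a^2\cos(t/2)}{4\sin^3(t/2)}+\frac{b^2\sin(t/2)}{4\cos^3(t/2)}=2\big(y\cdot\eta-|\eta|^2\cot t\big).
\end{equation}
If $t\sim\tau$ and $\pi-t\gtrsim1$, then $\E\sim a^2\tau^{-2}+b^2$ and $\E_{tt}\sim a^2\tau^{-4}+b^2$.

Let $A_0$ be a large constant, and tile $\R^n$ by cubes of diameter $\tau^2/(4A_0)$. Call a pair of cubes $(Q,Q')$ \emph{critical} if $Q\times Q'$ contains a point at which $a\tau^{-2}$ and $b$ both lie in $[A_0^{-1},A_0]$. For such a pair,
\begin{equation}\label{crit}
a\sim\tau^2\quad\text{and}\quad b\sim1\qquad\text{on }Q\times Q'.
\end{equation}
Each cube belongs to $O(1)$ critical pairs, and there are $O(\tau^{-2n})$ critical pairs. Let $\Omega$ be the union of the corresponding sets $Q\times Q'$.

\begin{lemma}\label{kernel}
For $w\in\mathcal W_\tau$ and $1\le\lambda\le2$,
\[
\frac{|k_{w,\lambda}(x,y)|}\tau\lesssim
\begin{cases}
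(\La\tau)^{(n-1)/2}\,\tau^{-n}(a/\tau)^{-1}(1+a/\tau)^{-n},&(x,y)\notin\Omega,\\[2pt]
(\La\tau^3)^{n/2-1/3}\,\tau^{-2n},&(x,y)\in\Omega.
\end{cases}
\]
\end{lemma}

\begin{proof}
On $\Omega$ we have $\E_{tt}\sim1$. Van der Corput's lemma gives $|k_{w,\lambda}|\lesssim(\La/\tau)^{n/2}\La^{-1/3}$, which is the second bound.

Let $(x,y)\notin\Omega$. If $a/\tau+b$ is sufficiently large or sufficiently small, then $|\lambda-\E|\sim1+a^2\tau^{-2}+b^2$ on $I_\tau$. Also $|\partial_t^k\E|\lesssim\tau^{-k}(a^2\tau^{-2}+b^2)$. Integrating by parts $n+1$ times gives
\[
|k_{w,\lambda}|\lesssim\tau(\La/\tau)^{n/2}\big(\La\tau(1+a^2\tau^{-2})\big)^{-n-1},
\]
which suffices because $\La\tau\ge1$. Otherwise $a/\tau+b\sim1$. In this case $a\sim b\tau^2$ would force $b\sim1$ and $(x,y)\in\Omega$. So, if $A_0$ is large, the ratio $a/(b\tau^2)$ is very large or very small. Then one of the two fractions in \eqref{Et} dominates, and $|\E_t|\gtrsim a^2\tau^{-3}$. Hence $|k_{w,\lambda}|\lesssim(\La/\tau)^{n/2}(\La a^2\tau^{-3})^{-1/2}$. This is the first bound, since $a\lesssim\tau$.
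\end{proof}

We next study the caustic. For $a,b>0$ the function $\E(\cdot,x,y)$ is strictly convex on $(0,\pi)$. Its minimum $\E_*$ and its minimum point $t_*$ are given by
\[
\E_*=\frac{(a+b)^2}4=\frac{|x|^2+|y|^2+ab}2,\qquad\cos t_*=\frac{b-a}{b+a}.
\]
Let $\eta_*$ be the value of $\eta$ at $t_*$. It follows that
\begin{equation}\label{ident}
x\cdot y=\E_*\cos t_*,\qquad|x|^2+|y|^2=\E_*(1+\cos^2t_*),\qquad\E_*-|x|^2=ab-|\eta_*|^2 .
\end{equation}
Differentiating $\E=(|x|^2+|y|^2-2x\cdot y\cos t)/\sin^2t$ in $x$ at the minimum point gives
\begin{equation}\label{radial}
x\cdot\nabla_x\E_*=2\E_*-\frac{2(\E_*-|x|^2)}{\sin^2t_*}.
\end{equation}
Under \eqref{crit} we have $|x|,|y|\lesssim1$, $\E_*\sim1$, $t_*\sim\tau$ and $\pi-t_*\gtrsim1$. A prime will indicate that $y$ is replaced by $y'$.

\begin{lemma}\label{sublevel}
Assume \eqref{crit}. Let $y,y'\in Q'$, $0<\beta\lesssim\tau$ and $\eps,d>0$. Put
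\begin{align*}
X_0&=\{x\in Q:|\eta_*|\le\beta\},\\
X&=\{x\in X_0:|\E_*-\E_*'|\le\eps,\ |\cos^2t_*-\cos^2t_*'|\ge d^2\}.
\end{align*}
Then $|X_0|\lesssim\tau^{2n}(\beta/\tau)$ and $|X|\lesssim\tau^{2n}(\beta/\tau)(\eps/d^2)^{1/4}$.
\end{lemma}

\begin{proof}
Since $x=y\cos t_*+\eta_*\sin t_*$, the set $X_0$ lies in a cylinder of radius $O(\beta\tau)$ whose axis contains $0$ and $y$. As $Q$ has diameter $O(\tau^2)$, we get $|X_0|\lesssim\tau^{2n}(\beta/\tau)^{n-1}$. This proves the first bound. For the second we may therefore assume that $\eps\le cd^2$ with $c$ small. We may also assume that $X\ne\emptyset$, so that $d\lesssim\tau$. Put $D=\E_*-\E_*'$.

\smallskip\noindent
{\bf Case 1: $\beta\le c\tau$.} By \eqref{ident}, $\E_*-|x|^2\sim\tau^2$ on $X$. By \eqref{radial},
\[
x\cdot\nabla_xD=-2(\E_*-|x|^2)\Big(\frac1{\sin^2t_*}-\frac1{\sin^2t_*'}\Big)-2D\cot^2t_*' .
\]
On $X$ the first term has modulus $\gtrsim d^2\tau^{-2}$ and the second is $O(\eps\tau^{-2})$. Thus $|x\cdot\nabla_xD|\gtrsim d^2\tau^{-2}$ on $X$.

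The set $X$ is semialgebraic of bounded complexity, so it meets each ray $\{r\omega:r>0\}$ in $O(1)$ intervals. On each of them $D$ is monotone and $|D|\le\eps$, so $\int dr/r\lesssim\eps\tau^2d^{-2}$. Let $r(\omega)=\sup\{r:r\omega\in X\}$, with $r(\omega)=0$ if the ray misses $X$. The region $\{r\omega:r<r(\omega)\}$ lies in the cylinder above and in a fixed ball, so its volume is $O((\beta\tau)^{n-1})$. Hence
\[
|X|\lesssim\frac{\eps\tau^2}{d^2}\int_{S^{n-1}}r(\omega)^nd\omega\lesssim\tau^{2n}\Big(\frac\beta\tau\Big)^{n-1}\frac\eps{d^2}.
\]

\smallskip\noindent
{\bf Case 2: $\beta>c\tau$.} Put $\gamma=|y|^2-|y'|^2$. At any point of $X$, \eqref{ident} gives
\[
\gamma=\E_*(\cos^2t_*-\cos^2t_*')+D(1+\cos^2t_*'),
\]
so $|\gamma|\gtrsim d^2$. By \eqref{ident} again, $|x|^2+|y|^2=\E_*+(x\cdot y)^2/\E_*$, and likewise for $y'$. Between $\E_*'$ and $\E_*$, the function $u\mapsto u+(x\cdot y')^2/u$ has derivative $\sin^2t_*'+O(\eps)=O(\tau^2)$. Subtracting the two identities, we find
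\[
\gamma\E_*=(x\cdot y)^2-(x\cdot y')^2+O(\eps\tau^2)\qquad\text{on }X.
\]
Hence $ab=m(x)+O(\tau^2\eps d^{-2})$ on $X$, where
\[
m(x)=2\gamma^{-1}\big((x\cdot y)^2-(x\cdot y')^2\big)-|x|^2-|y|^2,\qquad\Delta m=4-2n .
\]
Write $x=y+\tau^2z$ and $\widetilde m(z)=\tau^{-2}m(x)$. On $X$ we have $|z|\lesssim1$ and $|Z(z)|\lesssim\eps/d^2$, where
\[
Z(z)=\widetilde m(z)^2-|z|^2\,|2y+\tau^2z|^2 .
\]

We claim that the largest coefficient of the quartic polynomial $Z$ is bounded below in modulus. If not, compactness gives a real polynomial $\widetilde m$ of degree at most $2$, a point $y$ and a number $\rho\ge0$ such that
\[
\widetilde m^2=|z|^2|2y+\rho z|^2,\qquad\Delta\widetilde m=(4-2n)\rho .
\]
Here $(y,\rho)\ne(0,0)$, because $1\sim b\lesssim|y|+\tau^2$ along the sequence. If $y\ne0$, the terms of degree two give $(\nabla\widetilde m(0)\cdot z)^2=4|y|^2|z|^2$, which is impossible for $n\ge2$. If $y=0$, then $\widetilde m=\pm\rho|z|^2$ and $4-2n=\pm2n$, which is also impossible. This proves the claim.

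By the Remez inequality \cite{BG}, a polynomial $Z$ of degree at most $4$ with a coefficient of size $\gtrsim1$ satisfies $|\{|z|\le C:|Z|\le s\}|\lesssim s^{1/4}$. Thus $|X|\lesssim\tau^{2n}(\eps/d^2)^{1/4}$.
\end{proof}

Finally, we decompose according to the distance from the caustic and the initial speed. Let $\chi_0=\chi$, and let $\chi_j=\chi-\chi(2\,\cdot)$ for $j\ge1$. For integers $j,l\ge0$ put $\mu=2^j\La^{-1/3}$, $\beta=2^l(\mu\tau)^{1/2}$ and
\[
\alpha_{\mu,\beta}(t,y,\eta)=\chi_j\Big(\frac{2(y\cdot\eta-|\eta|^2\cot t)}\mu\Big)\chi_l\Big(\frac{|\eta|}\beta\Big).
\]
These functions sum to $1$, and the first factor is $\chi_j(\E_t/\mu)$. With $\eta$ as in \eqref{energy}, define
\[
U_{\mu,\beta}(t)f(x)=\int K_t(x,y)\alpha_{\mu,\beta}(t,y,\eta)f(y)\,dy,\qquad t\in J:=I_\tau\cap(0,\pi/2].
\]

\begin{lemma}\label{time}
If $\mu,\beta\lesssim\tau$ and $f$ is supported in a fixed ball, then
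\[
\int_J\|U_{\mu,\beta}(t)f\|_2^2\,dt\lesssim\frac{\mu\tau^2}{\beta^2}\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
We use the Calder\'on-Vaillancourt theorem \cite{CV}. It says that for $0<h\lesssim1$ the operator with kernel $h^{-n}\int e^{-i(y-y')\cdot\zeta/h}\sigma(y,y',\zeta)d\zeta$ is bounded on $L^2$, with norm controlled by the suprema of finitely many derivatives of $\sigma$.

Expand the square, and replace $x$ by $\zeta=(x-\frac{y+y'}2\cos t)/\sin t$. Since $\phi(t,x,y)-\phi(t,x,y')=-(y-y')\cdot\zeta$, the left side of the asserted inequality equals
\[
\Big(\frac\La{2\pi}\Big)^n\iiint e^{-i\La(y-y')\cdot\zeta}\sigma(y,y',\zeta)f(y)\overline{f(y')}\,d\zeta\,dy\,dy',
\]
where
\[
\sigma=\int_J\alpha_{\mu,\beta}\Big(t,y,\zeta-\frac{y-y'}2\cot t\Big)\,\alpha_{\mu,\beta}\Big(t,y',\zeta+\frac{y-y'}2\cot t\Big)dt .
\]
We may insert fixed smooth cutoffs in $y$ and $y'$. Measure $y,y'$ in units of $\mu\tau$, and $\zeta$ in units of $\mu$. In these units $h=(\La\mu^2\tau)^{-1}\le\mu/\tau\lesssim1$. All derivatives of the integrand in $\sigma$ are then $O(1)$, because $\cot t\lesssim1/\tau$, $\mu\lesssim\beta$, and $|\eta|\lesssim\tau$ on the support of $\alpha_{\mu,\beta}$.

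Split $\sigma=\sigma_0+\sigma_1$, where $\sigma_0=\chi(|y-y'|/(c\mu\tau))\sigma$ and $c$ is small. In $\sigma_0$ we have $|\eta-\zeta|\le2c\mu$, so the integrand vanishes unless
\[
\big|y\cdot\zeta-|\zeta|^2\cot t\big|\lesssim\mu .
\]
If $l\ge1$, then also $|\zeta|\gtrsim\beta$, so this condition confines $t$ to an interval of length $O(\mu\tau^2\beta^{-2})$. If $l=0$, then $|J|\lesssim\tau=\mu\tau^2\beta^{-2}$. In both cases $\sigma_0$ and its derivatives are $O(\mu\tau^2\beta^{-2})$.

Integration by parts in $\zeta$ replaces $\sigma_1$ by $-\La^{-2}|y-y'|^{-2}\Delta_\zeta\sigma_1$. In the new units this function and its derivatives are $O(\tau h^2)$, and $\tau h^2\lesssim\mu\lesssim\mu\tau^2\beta^{-2}$. The lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We prove the positive assertions; the negative ones follow from Theorem~\ref{nec}. The proof rests on the following estimate, stated in rescaled variables.

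\begin{proposition}\label{key}
Let $1\le q<6/5$, let $Q,Q'$ satisfy \eqref{crit}, and let $f$ be supported in $Q'$. Then
\[
\Big\|\sup_{w\in\mathcal W_\tau,\ 1\le\lambda\le2}\Big|\int k_{w,\lambda}(\cdot,y)f(y)\,dy\Big|\Big\|_{L^2(Q)}\lesssim\La^{-1/3}(\La\tau)^{n\kappa(q)}\|f\|_q .
\]
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
We may take $f$ real-valued and apply Lemma~\ref{reduce}. Splitting the kernels by $\Omega$ gives $\M_{\La,\tau}\le\M^r_{\La,\tau}+\M^c_{\La,\tau}$. The regular part $\M^r$ is defined with $k_{w,\lambda}(1-1_\Omega)$, and the caustic part $\M^c$ with $k_{w,\lambda}1_\Omega$. We have
\[
\M^c_{\La,\tau}f\le\sum_{(Q,Q')\ \mathrm{critical}}1_Q\M_{\La,\tau}(1_{Q'}f),\qquad\M^r_{\La,\tau}\le\M_{\La,\tau}+\M^c_{\La,\tau}.
\]
So both parts are uniformly bounded on $L^2$. We now return to the original variables, in which the cubes have volume $\sim(\La^{1/2}\tau^2)^n$.

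The bounds in \eqref{smooth} and Lemma~\ref{kernel} are given by integrable radially decreasing functions of $x-y$, and this class is closed under convolution. Therefore
\begin{equation}\label{HL}
\M^r_{\La,\tau}f_\La\lesssim(\La\tau)^{(n-1)/2}Mf,\qquad
\M^c_{\La,\tau}f_\La\lesssim(\La\tau^3)^{\delta_*(1)}Mf .
\end{equation}
If $\delta\ge\delta_*(1)$, the sum over $\tau$ in Lemma~\ref{reduce} is thus at most a constant times
\[
\sum_\tau\big((\La\tau)^{-1/6}+\tau^{2\delta_*(1)}\big)Mf\lesssim Mf.
\]
This proves \eqref{pointwise}, and hence (a). From now on $1<p<2$.

\smallskip\noindent
{\bf Estimate for the regular part.} For a power of two $N\ge1$, let $\mathcal R_Nf=\sup_{\La\ge N}\M^r_{\La,N/\La}f_\La$. By \eqref{HL}, $\mathcal R_N$ has weak $(1,1)$ norm $O(N^{(n-1)/2})$. Also $\|\mathcal R_Nf\|_2^2\lesssim\sum_\La\|f_\La\|_2^2\lesssim\|f\|_2^2$. Marcinkiewicz interpolation gives
\[
\|\mathcal R_Nf\|_p\lesssim N^{(n-1)\kappa(p)}\|f\|_p .
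\]
In both (b) and (c) we have $\delta>(n-1)\kappa(p)$. So $\sum_NN^{-\delta}\mathcal R_N$ is bounded on $L^p$.

\smallskip\noindent
{\bf Estimate for the caustic part.} Put $\mathcal C_\La f=\sum_\tau(\La\tau)^{-\delta}\M^c_{\La,\tau}f_\La$. It remains to bound $\sup_\La\mathcal C_\La f$.

Let $1\le q<6/5$. Apply Proposition~\ref{key} and H\"older's inequality on each cube, and undo the rescaling. For $1\le r\le2$ this gives
\begin{equation}\label{cube}
\|\M^c_{\La,\tau}g\|_{L^r(Q)}\lesssim(\La\tau^3)^{\delta_*(q)}|Q|^{1/r-1/q}\sum_{Q':\,(Q,Q')\ \mathrm{critical}}\|g\|_{L^q(Q')}.
\end{equation}
In particular, $\M^c_{\La,\tau}$ has norm $O((\La\tau^3)^{\delta_*(q)})$ on $L^q$.

For (c), interpolate this with the $L^2$ bound. The norm on $L^p$ is $O((\La\tau^3)^s)$, where $s=\delta_*(q)\kappa(p)/\kappa(q)>0$. As $q\to6/5$, $s$ tends to $(n-1)\kappa(p)$, so we can arrange that $s<\delta$. Then
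\[
\sum_\La\|\mathcal C_\La f\|_p\lesssim\sum_\tau\tau^{2s}\sum_{\La\ge1/\tau}(\La\tau)^{s-\delta}\|f\|_p\lesssim\|f\|_p ,
\]
which proves (c).

For (b) we may take $\delta=\delta_*(p)$, since $\La\tau\ge1$. Fix $\eps_0\in(0,\delta/(3n)]$ so small that the exponents $q$ defined by $1/q=1/p+\eps$, $\eps=\pm\eps_0$, lie in $(1,6/5)$. Use \eqref{cube} with $r=p$, and sum over the $O(\tau^{-2n})$ cubes involved. This gives
\[
(\La\tau)^{-\delta}\|\M^c_{\La,\tau}g\|_p\lesssim\tau^{2\delta}(\La\tau^3)^{n\eps}(\La^{1/2}\tau^2)^{-n\eps}\tau^{-2n\eps_0}\|g\|_q\le\tau^\delta\La^{n\eps/2}\|g\|_q .
\]
Hence $\|\mathcal C_\La g\|_p\lesssim\La^{n\eps/2}\|g\|_q$ for both signs of $\eps$.

Let $f^*$ be the decreasing rearrangement of $f$. Write $f=\sum_{i\in\Z}f^{(i)}$, where $f^{(i)}$ is supported on a set of measure at most $2^i$ and $|f^{(i)}|\le f^*(2^i)$. The numbers $c_i=2^{i/p}f^*(2^i)$ satisfy $\sum_ic_i^p\le2\|f\|_p^p$ and $\|f^{(i)}\|_q\le2^{i\eps}c_i$. Thus
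\[
\|\mathcal C_\La f\|_p\lesssim\sum_ic_i\min_\pm\,(2^i\La^{n/2})^{\pm\eps_0}.
\]
Schur's test now gives $\sum_\La\|\mathcal C_\La f\|_p^p\lesssim\|f\|_p^p$, which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Put $\theta=2\kappa(q)$, so that $2/3<\theta\le1$. The operator with kernel $K_t$ has norm $1$ on $L^2$ and norm $O((\La\tau)^{n/2})$ from $L^1$ to $L^2(Q)$. Interpolating and integrating in $t$ gives the bound $\tau(\La\tau)^{n\kappa(q)}$. So we may assume that $\tau\ge\La^{-1/3}$.

If $\tau=1$, cut $w$ at $\pi/2$. The kernel $K_{\pi-t}(x,y)$ is a unimodular multiple of $\overline{K_t(x,-y)}$, and replacing $y$ by $-y$ preserves \eqref{crit} when $\tau=1$. It therefore suffices, for every $\tau$, to treat functions $w$ supported in $J$ with $\|w\|_\infty+\operatorname{Var}w\lesssim1$. We linearize the supremum by measurable choices $w=w_x$ and $\lambda=\lambda(x)$.

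On $J\times Q\times Q'$ we have $|\E_t|,|\eta|\lesssim\tau$. So only pieces with $\mu,\beta\lesssim\tau$ occur. Fix such $\mu$ and $\beta$, and for an interval $I$ put
\[
T_If(x)=\int_{I\cap J}w_x(t)e^{i\La\lambda(x)t/2}U_{\mu,\beta}(t)f(x)\,dt,\qquad x\in Q.
\]
We shall prove that
\begin{equation}\label{piece}
\|T_Jf\|_{L^2(Q)}^2\lesssim\La^{-2/3}(\La\tau)^{n\theta}\Big(\frac\beta\tau\cdot\frac1{\La^{1/3}\mu}\Big)^{3\theta-2}\|f\|_q^2 .
\end{equation}
Since $3\theta-2>0$, the proposition follows by taking square roots and summing over $\beta\lesssim\tau$ and $\mu\ge\La^{-1/3}$.

Let $d_0$ be a power of $2$ with $C_0\mu\le d_0<2C_0\mu$, where $C_0$ is a large constant. For each power of two $d\ge d_0$, let $\mathcal P_d$ consist of the pairs $(I,I')$ of dyadic intervals of length $d$ which do not touch but whose parents do. In $\mathcal P_{d_0}$ we also include the pairs that touch or coincide. The squares $I\times I'$ tile the plane, and each $I$ occurs in $O(1)$ pairs. Thus
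\[
\|T_Jf\|_{L^2(Q)}^2=\sum_{d\ge d_0}B_d(f,f),\qquad B_d(f,g)=\sum_{(I,I')\in\mathcal P_d}\int_QT_If\;\overline{T_{I'}g}\,dx .
\]
We estimate $B_d$ for $f,g$ supported in $Q'$.

\smallskip\noindent
{\bf Estimate on $L^2$.} By the Cauchy-Schwarz inequality in $t$,
\[
\sum_{|I|=d}\|T_If\|_{L^2(Q)}^2\lesssim d\int_J\|U_{\mu,\beta}(t)f\|_2^2\,dt .
\]
Lemma~\ref{time} therefore gives
\begin{equation}\label{B2}
|B_d(f,g)|\lesssim\mu^2\Big(\frac\tau\beta\Big)^2\frac d\mu\,\|f\|_2\|g\|_2 .
\end{equation}

\smallskip\noindent
{\bf Estimate on $L^1$.} Fix $(x,y)\in Q\times Q'$. On the smallest interval containing $J$ and $t_*$ we have $\E_{tt}\sim1$ and $|\eta_t|\lesssim1$. In particular $|\E_t|\sim|t-t_*|$ there. So the amplitude $\alpha_{\mu,\beta}(t,y,\eta)$ vanishes unless
\begin{equation}\label{support}
|t-t_*|\lesssim\mu,\qquad\E-\E_*\lesssim\mu^2,\qquad|\eta_*|\lesssim\beta .
\end{equation}
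Its $t$-derivative is $O(1/\mu)$, so its total variation is $O(1)$. We claim that the kernel $k_I$ of $T_I$ satisfies
\begin{equation}\label{kI}
|k_I(x,y)|\lesssim\Big(\frac\La\tau\Big)^{n/2}(\La\mu)^{-1/2}\Big(1+\frac{|\lambda(x)-\E_*|}{\mu^2}\Big)^{-1}.
\end{equation}
Apart from the factor $(\La/\tau)^{n/2}$, the $t$-integral is always $O((\La\mu)^{-1/2})$. For $\mu=\La^{-1/3}$ this is the trivial bound $O(\mu)$. For larger $\mu$ it follows from van der Corput's lemma, since $|\E_t|\gtrsim\mu$ on the support. If $|\lambda(x)-\E_*|$ exceeds a large multiple of $\mu^2$, we apply the case $k=1$ of that lemma on either side of $t_*$. It gives the bound $O((\La|\lambda(x)-\E_*|)^{-1})$. As $(\La\mu^2)^{-1}\le(\La\mu)^{-1/2}$, this proves \eqref{kI}.

Now fix $y,y'\in Q'$. For each $x$, by \eqref{support}, only $O(1)$ pairs in $\mathcal P_d$ satisfy $k_I(x,y)k_{I'}(x,y')\ne0$. Suppose that there is such a pair and that $d>d_0$. Then there are $t,t'\in(0,\pi/2]$ with $|t-t'|\ge d$ which lie within $d/4$ of $t_*$ and $t_*'$ respectively. Since $d\le t+t'\le\pi-d$, we get
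\[
|\cos^2t_*-\cos^2t_*'|=|\sin(t_*-t_*')\sin(t_*+t_*')|\gtrsim d^2 .
\]
Let $Y$ be the set of $x\in Q$ where $|\eta_*|\lesssim\beta$ and, if $d>d_0$, this last inequality holds. By \eqref{kI}, the kernel of $B_d$ at $(y,y')$ is at most a constant times
\[
\Big(\frac\La\tau\Big)^n\frac1{\La\mu}\int_Y\Big(1+\frac{|\E_*-\E_*'|}{\mu^2}\Big)^{-1}dx .
\]
This expression no longer involves $\lambda(x)$. The integral is $O(\tau^{2n}(\beta/\tau)(\mu/d)^{1/2})$. For $d=d_0$ this is the first bound of Lemma~\ref{sublevel}. For $d>d_0$ it follows by applying the second bound with $\eps=2^i\mu^2$ and summing over $i\ge0$. Hence
\begin{equation}\label{B1}
|B_d(f,g)|\lesssim\frac{(\La\tau)^n}{\La\mu}\,\frac\beta\tau\Big(\frac\mu d\Big)^{1/2}\|f\|_1\|g\|_1 .
\end{equation}

\smallskip
The Riesz-Thorin theorem, applied to \eqref{B2} and \eqref{B1} with weights $1-\theta$ and $\theta$, gives
\[
|B_d(f,f)|\lesssim\La^{-2/3}(\La\tau)^{n\theta}\Big(\frac\beta\tau\cdot\frac1{\La^{1/3}\mu}\cdot\Big(\frac\mu d\Big)^{1/2}\Big)^{3\theta-2}\|f\|_q^2 .
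\]
Summing over $d\ge d_0$ proves \eqref{piece}, and with it the proposition.
\end{proof}

\section{Proof of Theorem~\ref{nec}}

We begin with the standard inequality
\begin{equation}\label{proj}
|P_kf|\lesssim(2k+n)^\delta S_*^\delta(H)f .
\end{equation}
To prove it, take $F\in C_c^\infty(-1,1)$ with $F(0)=1$. Then $F(s)=\int G(r)(r-s)_+^\delta dr$, where $G$ is a multiple of the Weyl derivative of $F$ of order $\delta+1$. The function $G$ is integrable and supported in $(-\infty,1]$. Substituting $s=H-2k-n$ gives \eqref{proj}.

\smallskip\noindent
{\bf The first condition.} Let $\La$ be large, and let $f=e^{-H/\La}(\cdot,0)$ be the heat kernel. Mehler's formula gives $\|f\|_p\sim\La^{n(1-1/p)/2}$ and
\[
P_{2k}f(x)=\pi^{-n/2}e^{-(4k+n)/\La}L_k^{n/2-1}(|x|^2)e^{-|x|^2/2},
\]
where $L_k^{n/2-1}$ is the Laguerre polynomial. By the Plancherel-Rotach formula \cite[Theorem 8.22.8]{Sz}, for large $k$,
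\begin{equation}\label{airy}
|L_k^{n/2-1}(u)|e^{-u/2}\sim k^{-1/3}\qquad\text{when }|u-4k-n|\le2 .
\end{equation}
For each $x$ with $\La\le|x|^2\le2\La$, choose $k$ so that \eqref{airy} applies to $u=|x|^2$. Then \eqref{proj} gives $S_*^\delta(H)f(x)\gtrsim\La^{-\delta-1/3}$. Weak type $(p,p)$ therefore implies
\[
\La^{-\delta-1/3+n/(2p)}\lesssim\La^{n(1-1/p)/2}.
\]
Letting $\La\to\infty$ gives $\delta\ge n\kappa(p)-1/3$.

\smallskip\noindent
{\bf The second condition.} We superpose beams that start from a common turning point and then separate. As in Tao's example \cite{Ta}, the supremum selects a different $R$ on each beam.

Let $L$ be large and $0<\eps<1$, and write $x=(x_1,x')$. Put $\Xi=(L^{1+\eps}\Z\cap[0,L^3])^{n-1}$, so that $N:=\#\Xi\sim L^{(2-\eps)(n-1)}$. Define
\[
g_\xi(x)=\pi^{-n/4}L^{1-n/2}\exp\Big(-\frac{L^2(x_1-L^3)^2}2-\frac{|x'|^2}{2L^2}+i\xi\cdot x'\Big),\qquad f=\sum_{\xi\in\Xi}g_\xi .
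\]
Then $f$ is $g_0$ times a product of Dirichlet kernels, so
\begin{equation}\label{normf}
\|f\|_p\lesssim L^{(n-2)\kappa(p)}N^{1-1/p}(\log L)^{n-1}.
\end{equation}
Direct computation gives $\|g_\xi\|_2=1$ and
\begin{equation}\label{spread}
\|(H-L^6-|\xi|^2)g_\xi\|_2\lesssim L^2 .
\end{equation}

The function $|U(t)g_\xi|^2$ is a Gaussian probability density with independent coordinates and mean $(L^3\cos t,\xi\sin t)$. Its variance is $(L^{-2}\cos^2t+L^2\sin^2t)/2$ in $x_1$, and $(L^2\cos^2t+L^{-2}\sin^2t)/2$ in each other coordinate. By Parseval's identity,
\[
D_\xi(x):=\sum_k|P_kg_\xi(x)|^2=\frac1{2\pi}\int_{-\pi}^\pi|U(t)g_\xi(x)|^2dt .
\]
In the slab $L^3/3\le x_1\le2L^3/3$, define $t_x\in(0,\pi/2)$ by $x_1=L^3\cos t_x$. There $|x_1-L^3\cos t|\gtrsim L^3\big||t|-t_x\big|$, and all the variances are $\sim L^2$ when $|t|$ is near $t_x$. Hence, in the slab,
\begin{equation}\label{beam}
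D_\xi(x)\lesssim L^{-n-2}\sum_\pm e^{-c|x'\pm\xi\sin t_x|^2/L^2}+e^{-cL^4}.
\end{equation}

Let $\Gamma_\xi$ be the part of the slab where $|x'-\xi\sin t_x|\le CL$. For large $L$ these sets are disjoint, and $|\Gamma_\xi|\sim L^{n+2}$. If $C$ is large, then $\Gamma_\xi$ carries half of the mass of $|U(t)g_\xi|^2$ whenever $0<t<\pi$ and $0.4\le\cos t\le0.6$. So $\int_{\Gamma_\xi}D_\xi\gtrsim1$. By \eqref{spread}, this remains true if the sum defining $D_\xi$ is restricted to the $O(L^2)$ eigenvalues nearest to $L^6+|\xi|^2$.

By \eqref{beam} the restricted sum is $O(L^{-n-2})$. It is therefore $\gtrsim L^{-n-2}$ on a subset of $\Gamma_\xi$ of measure $\gtrsim L^{n+2}$. At each point of this subset, some $k\lesssim L^6$ satisfies $|P_kg_\xi|\gtrsim L^{-1-(n+2)/2}$. The same bound holds for $|P_kf|$, because by \eqref{beam} the other beams contribute $O(e^{-cL^{2\eps}})$.

Thus \eqref{proj}, \eqref{normf} and weak type $(p,p)$ imply
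\[
L^{-6\delta-1-(n+2)/2}(NL^{n+2})^{1/p}\lesssim L^{(n-2)\kappa(p)}N^{1-1/p}(\log L)^{n-1}.
\]
Letting $L\to\infty$ gives $6\delta+1\ge4\kappa(p)+2(2-\eps)(n-1)\kappa(p)$. Letting $\eps\to0$ gives $6\delta+1\ge4n\kappa(p)$. This proves Theorem~\ref{nec}. \qed

\section{Extensions}

The same index occurs for special Hermite expansions. Let $n$ be even, and let
\[
\mathcal L=-\sum_{j=1}^{n/2}\Big(\big(\partial_{x_{2j-1}}-\tfrac i2x_{2j}\big)^2+\big(\partial_{x_{2j}}+\tfrac i2x_{2j-1}\big)^2\Big)
\]
be the twisted Laplacian on $\R^n$. Its eigenvalues are $2k+n/2$, $k\ge0$.

\begin{theorem}
The operator $S_*^\delta(\mathcal L)$ is of weak type $(1,1)$ if and only if $\delta\ge\delta_*(1)$. For $1<p<2$ it is bounded on $L^p$ if $\delta>\max\{\delta_*(p),(n-1)\kappa(p)\}$, and it is not of weak type $(p,p)$ if $0\leq\delta<\delta_*(p)$.
\end{theorem}

\begin{proof}
The heat kernel of $\mathcal L$ has Gaussian bounds, so \eqref{smooth} holds for $\mathcal L$. The operator $e^{-i\pi\mathcal L}$ is scalar, and $e^{-it\mathcal L}$ has kernel
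\[
(4\pi i\sin t)^{-n/2}\exp\big(\tfrac i4|x-y|^2\cot t+i\omega(x,y)\big),
\]
where $\omega$ is a real bilinear form; see \cite{Th2}. Hence the reduction in Lemma~\ref{reduce} applies with $e^{it(R^2-\mathcal L)}$ in place of $e^{it(R^2-H)/2}$. Negative times give the complex conjugates of the same operators with $\omega$ replaced by $-\omega$.

In rescaled variables we now have $\E=a^2/(4\sin^2t)$. The proof of the first bound in Lemma~\ref{kernel} applies unless $\tau=1$ and $a\sim1$. So critical pairs occur only for $\tau=1$, and they are the pairs of cubes on which $a\sim1$. For these pairs $\E_{tt}\sim1$ and $|\E_t|\sim|t-\pi/2|$. This gives \eqref{HL}, and hence the weak $(1,1)$ estimate.

The caustic time $\pi/2$ is independent of $x$ and $y$, which makes Proposition~\ref{key} easy. Cut the $t$-integral into the pieces $|t-\pi/2|\sim\mu>\La^{-1/3}$ and the piece $|t-\pi/2|\le\mu=\La^{-1/3}$. The maximal operator of one piece has norm $O(\mu)$ on $L^2$, and norm $O(\La^{n/2}(\La\mu)^{-1/2})$ from $L^1(Q')$ to $L^2(Q)$. Its norm from $L^q(Q')$ to $L^2(Q)$ is therefore
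\[
O\big(\La^{\delta_*(q)}(\La^{1/3}\mu)^{1-3\kappa(q)}\big),
\]
which is summable in $\mu$ for $q<6/5$. So $\M^c_{\La,1}$ has norm $O(\La^{\delta_*(q)})$ on $L^q$. For $p<6/5$ we take $q=p$ and sum over $\La$. For $p\ge6/5$ we first interpolate with $L^2$, as in the proof of Theorem~\ref{main}(c). The regular part is estimated as before.

Finally, the $k$th spectral projection of $e^{-\mathcal L/\La}(\cdot,0)$ is a constant multiple of
\[
e^{-(2k+n/2)/\La}L_k^{n/2-1}(|x|^2/2)e^{-|x|^2/4}.
\]
The first example of Section 4 then shows that $\delta\ge\delta_*(p)$ is necessary.
\end{proof}

\begin{thebibliography}{CDHLY}

\bibitem[BG]{BG} Yu. Brudnyi and M. Ganzburg, On an extremal problem for polynomials in $n$ variables, \emph{Math. USSR Izv.} 7 (1973), 345--356.

\bibitem[CV]{CV} A. P. Calder\'on and R. Vaillancourt, A class of bounded pseudo-differential operators, \emph{Proc. Nat. Acad. Sci. USA} 69 (1972), 1185--1187.

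\bibitem[CDHLY]{CDHLY} P. Chen, X. T. Duong, D. He, S. Lee and L. Yan, Almost everywhere convergence of Bochner-Riesz means for the Hermite operators, arXiv:2006.05689.

\bibitem[CLSY]{CLSY} P. Chen, S. Lee, A. Sikora and L. Yan, Bounds on the maximal Bochner-Riesz means for elliptic operators, arXiv:1803.03369.

\bibitem[CLWY]{CLWY} P. Chen, J. Li, L. A. Ward and L. Yan, Weak-type endpoint bounds for Bochner-Riesz means for the Hermite operator, arXiv:1807.00960.

\bibitem[GaW]{GaW} S. Gan and S. Wu, A weighted decoupling inequality and its application to the maximal Bochner-Riesz problem, arXiv:2403.05017.

\bibitem[GuW]{GuW} F. Guo and X. Wang, A sharp $L^{4/3}$ estimate for the maximal Bochner-Riesz operator in the plane, arXiv:2612.40130.

\bibitem[Ka]{Ka} G. E. Karadzhov, Riesz summability of multiple Hermite series in $L^p$ spaces, \emph{C. R. Acad. Bulgare Sci.} 47 (1994), 5--8.

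\bibitem[LR]{LR} S. Lee and J. Ryu, Bochner-Riesz means for the Hermite and special Hermite expansions, arXiv:2104.09826.

\bibitem[LW]{LW} X. Li and S. Wu, On almost everywhere convergence of planar Bochner-Riesz means, arXiv:2407.20887.

\bibitem[Ou]{Ou} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton Univ. Press, 2005.

\bibitem[St1]{St1} E. M. Stein, Localization and summability of multiple Fourier series, \emph{Acta Math.} 100 (1958), 93--147.

\bibitem[St2]{St2} E. M. Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.

\bibitem[Sz]{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem[Ta]{Ta} T. Tao, The weak-type endpoint Bochner-Riesz conjecture and related topics, \emph{Indiana Univ. Math. J.} 47 (1998), 1097--1124.

\bibitem[TVV]{TVV} T. Tao, A. Vargas and L. Vega, A bilinear approach to the restriction and Kakeya conjectures, \emph{J. Amer. Math. Soc.} 11 (1998), 967--1000.

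\bibitem[Th1]{Th1} S. Thangavelu, Summability of Hermite expansions. II, \emph{Trans. Amer. Math. Soc.} 314 (1989), 143--170.

\bibitem[Th2]{Th2} S. Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions}, Princeton Univ. Press, 1993.

\end{thebibliography}

\end{document}
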